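\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Mn}{\mathcal{M}_n}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\Crel}{C_{\mathrm{rel}}}
\newcommand{\Ceff}{C_{\mathrm{eff}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Existence and nonexistence of two-sided local a posteriori estimates
for the upwind discontinuous Galerkin method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
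\maketitle

\begin{abstract}
We determine for which dimensions $d\geq2$ and polynomial degrees $p$ the energy
error of the upwind discontinuous Galerkin method for source-free advection is
equivalent to a local a posteriori estimator on all shape-regular meshes. This
happens exactly when $d=2$ and $p=0$. In that case the jump seminorm $\eta$ gives
the guaranteed bounds $\eta\leq\text{error}\leq\sqrt{10}\,\eta$ on every
triangulation. In all other cases every local estimator fails, even on nearly
uniform meshes. For any $d$ and $p$, and with source terms, the jumps are
nevertheless reliable and efficient on channel meshes that are transversal to the
flow and quasi-uniform along each streamline. Finally, the known one-dimensional
two-sided local estimates of the $L^2$ error have no multidimensional counterpart
for any degree. The guaranteed bound comes from a new inequality for repeated
averaging over intervals.
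\end{abstract}

\section{Introduction and main results}\label{sec:intro}

This paper answers two complementary questions about the upwind discontinuous
Galerkin (DG) method. The first is whether the jumps of the discrete solution
measure its error. The second is whether, when they do not, some other local
quantity does.

\subsection{Error control by the jumps}

Let $\Om\subset\R^d$, $d\geq2$, be a bounded open convex polytope, with points
$(t,y)\in\R\times\R^{d-1}$. After rotation and scaling, advection by a constant
velocity reads
\begin{equation}\label{eq:pde}
\partial_tu=f\quad\text{in }\Om,\qquad u=g\quad\text{on }\Gamma_-,
\end{equation}
with $f\in L^2(\Om)$ and $g\in L^2(\Gamma_-)$. Here $\Gamma_\pm$ is the part of the
boundary where the first component $n_t$ of the outward normal has the sign $\pm$.
On a union of faces $F$ we write $\langle v,z\rangle_F\coloneqq\int_F\abs{n_t}vz$ and
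$\abs{v}_F^2\coloneqq\langle v,v\rangle_F$.

Let $\T$ be a conforming simplicial mesh of $\Om$, and let $\PP_p(\T)$ be the
piecewise polynomials of degree at most $p\geq0$. On the inflow boundary
$\partial_-K$ of an element, $[v]\coloneqq v^+-v^-$ is the downstream trace minus the
upstream trace, with $[v]\coloneqq v^+$ on $\Gamma_-$. The upwind DG
method~\cite{RH,LR} defines $u_h\in\PP_p(\T)$ by
\begin{equation}\label{eq:dg}
a(u_h,z)\coloneqq\sum_{K\in\T}\big\{(\partial_tu_h,z)_K+\langle[u_h],z^+\rangle_{\partial_-K}\big\}
=(f,z)+\langle g,z\rangle_{\Gamma_-}\qquad\forall\,z\in\PP_p(\T).
\end{equation}
We measure the error $e\coloneqq u-u_h$ in the energy norm, and in a stronger norm
that also controls every cross-section $v(t)\coloneqq v(t,\cdot)$, and hence the
$L^2(\Om)$ norm:
\begin{equation}\label{eq:norms}
\norm{v}_E^2\coloneqq2a(v,v)=\abs{v}_{\Gamma_+}^2+\sum_{K\in\T}\abs{[v]}_{\partial_-K}^2,
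\qquad
\tn{v}^2\coloneqq\norm{v}_E^2+\esssup_t\norm{v(t)}^2 .
\end{equation}
Set $J\coloneqq[u_h]$ on interior faces and $J\coloneqq u_h-g$ on $\Gamma_-$. The jump
estimator is
\[
\eta^2\coloneqq\sum_{K\in\T}\eta_K^2,\qquad\eta_K\coloneqq\abs{J}_{\partial_-K}.
\]
As $J=-[e]$, each $\eta_K^2$ is one of the terms of $\norm{e}_E^2$. So $\eta$ is locally
efficient with constant one, and the problem is its reliability.

The a priori theory is classical. The error is $O(h^{p+1/2})$~\cite{JP}, and this
is sharp~\cite{Peterson}. A posteriori, adding up the residuals along the
characteristics of a quasi-uniform mesh only bounds the error by $h^{-1/2}\eta$ plus
data terms. Houston, Mackenzie, S\"uli, and Warnecke~\cite{HMSW} isolated the
difficulty: a local residual controls the error created in an element, but not the
error transmitted to it. Burman~\cite{Burman} obtained reliable estimators under a
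saturation assumption. Georgoulis, Hall, and Makridakis~\cite{GHM} used a
reconstruction on special meshes that are aligned with the flow. Discontinuous
Petrov--Galerkin methods have two-sided estimators~\cite{DS,CG}, but these concern a
different scheme and a norm with an additional interface unknown. To our knowledge,
the problem for~\eqref{eq:dg} on general meshes has remained open.

Our first result concerns the upwind finite volume scheme in the plane.

\begin{theorem}\label{thm:plane}
Let $d=2$, $p=0$, and $f=0$. For every triangulation $\T$ and every $g$,
\begin{equation}\label{eq:guaranteed}
\abs{e}_{\Gamma_+}\leq3\eta,\qquad\text{and therefore}\qquad
\eta\leq\norm{e}_E\leq\sqrt{10}\,\eta .
\end{equation}
Moreover, if $\theta$ is the smallest angle of $\T$, then
\begin{equation}\label{eq:sections}
\esssup_t\norm{e(t)}\leq8(\sin\theta)^{-1/2}\,\eta .
\end{equation}
\end{theorem}

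The mesh may be graded and oriented in any way, and~\eqref{eq:guaranteed} does not
even need shape-regularity. The scheme acts on $g$ as a product of averaging
operators over intervals. We show that every such product $Q$ satisfies
$\norm{g-Qg}^2\leq9(\norm{g}^2-\norm{Qg}^2)$. Sakai~\cite{Sakai} proved an inequality of
this form for quasi-periodic products of orthogonal projections, with a constant
that depends on the period. There is no uniform constant for general products of
projections~\cite{KP} or of conditional expectations~\cite{Komisarski}, so our proof
has to use the order of the real line.

For general $d$, $p$, and $f$, we consider a channel $\Om=(0,1)\times\omega$. Let $h_K$
be the diameter of $K$. We make two assumptions on the mesh, with a constant
$M\geq1$.
\begin{itemize}
\item[(A1)] There is a measurable function $h\colon\omega\to(0,\infty)$ such that
$M^{-1}h_K\leq h(y)\leq Mh_K$ whenever $(t,y)\in K\in\T$.
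\item[(A2)] Any two elements with a common face are joined by a chain of at most
$M$ elements, in which consecutive elements share a face with $\abs{n_t}\geq M^{-1}$.
\end{itemize}
Assumption (A1) allows arbitrary refinement towards a discontinuity that is carried
by the flow. Assumption (A2) is weaker than the condition, used for instance
in~\cite{Richter}, that all interior faces be uniformly noncharacteristic. For
$\ell\in\{p+1,p+2\}$, define the data oscillation
\[
\osc_\ell(f)\coloneqq\inf_{\varphi\in H^\ell(\Om)}
\big\{\norm{f-\partial_t\varphi}+\norm{h^{(p+\ell)/2}\nabla^\ell\varphi}\big\}.
\]

\begin{theorem}\label{thm:channel}
Let $d\geq2$, $p\geq0$, and $\Om=(0,1)\times\omega$. Under {\rm(A1)} and {\rm(A2)},
\begin{equation}\label{eq:channel}
\eta\leq\tn{e}\leq C\big(\eta+\osc_\ell(f)\big)
\end{equation}
holds with $\ell=p+1$. If $h$ is constant, it also holds with $\ell=p+2$. The constant
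$C$ depends only on $d$, $p$, $\omega$, $M$, and the shape-regularity of $\T$.
\end{theorem}

The theorem needs no saturation assumption and no regularity of $g$. The
oscillation vanishes for $f=0$. For smooth $f$, the term $\osc_{p+1}(f)$ has the order
$p+\frac12$ of the energy error, while $\osc_{p+2}(f)$ has the higher order $p+1$. The
proof has two stages. We first glue the local polynomials of $u_h$ with a partition
of unity. We then correct the result globally so that it solves the advection
equation, and compare it with $u_h$ both downstream and upstream of a well-chosen
cross-section.

\subsection{Obstructions to local error estimation}

In one dimension, Ern, Vohral\'ik, and Zakerzadeh~\cite{EVZ} constructed a
vertex-patch estimator of the $L^2$ error that is guaranteed and locally efficient,
for the DG method among others. For $d\geq2$ they proposed a heuristic extension,
without a proof of reliability. It is thus natural to ask whether a better local
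estimator than $\eta$ could work on all meshes, in the energy norm or in $L^2$.

The obstructions already appear on very simple meshes. Let $\Om=(0,1)^d$, $f=0$, and
$h=1/n$. Take the Kuhn triangulation of the uniform grid of $n^d$ cubes. Move the
vertices that are not on the lateral boundary by at most $\kappa h$, orthogonally to
the flow. Here $\kappa=\kappa(d)\leq\frac12$ is fixed so small that all resulting
meshes are uniformly shape-regular triangulations. Let $\Mn$ be the class of problems
that consist of such a mesh and of a datum $g$ that is a polynomial of degree at most
$p$ on each inflow face. These problems have no data oscillation.

The $k$th \emph{layer} is $\{(k-1)h<t<kh\}$. We call an estimator
$\zeta=(\sum_K\zeta_K^2)^{1/2}$ \emph{$L$-local} if its indicators in layer $k$ depend
only on $n$, on $k$, and on the restrictions of the mesh, the data, and $u_h$ to the
layers $j$ with $\abs{j-k}<L$. The datum $g$ belongs to the first layer. The dependence
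is otherwise arbitrary. It may be nonlinear and may involve exact solutions of local
problems. Residual estimators and estimators built on vertex patches are $2$-local.

\begin{theorem}\label{thm:energy}
Let $d\geq2$, $p\geq0$, and $(d,p)\neq(2,0)$. There is a sequence $\Lambda_n\to\infty$,
depending only on $d$ and $p$, with the following property. If an $L$-local estimator
satisfies
\begin{equation}\label{eq:releff}
\min\{\norm{e},\abs{e}_{\Gamma_+}\}\leq\Crel\,\zeta,\qquad\zeta\leq\Ceff\tn{e}
\end{equation}
for all problems in $\Mn$, then $\Crel\Ceff\geq\Lambda_nL^{-1/2}$. For $d=2$ and large
$n$, one can take $\Lambda_n=c\,n^{1/4}$ with $c=c(p)>0$.
\end{theorem}

Any estimator that is equivalent to $\norm{e}_E$ or to $\tn{e}$
satisfies~\eqref{eq:releff}. Theorems~\ref{thm:plane} and~\ref{thm:energy} therefore
give a complete classification for $f=0$: a local two-sided estimator of the energy
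error on all shape-regular meshes exists if and only if $(d,p)=(2,0)$. Since the
meshes of $\Mn$ satisfy (A1), they also show that (A2) cannot be removed from
Theorem~\ref{thm:channel}. For the $L^2$ norm there is no exceptional case.

\begin{theorem}\label{thm:L2}
Let $d\geq2$, $p\geq0$, and $n\geq4L$. If an $L$-local estimator satisfies
$\norm{e}\leq\Crel\,\zeta$ and $\zeta\leq\Ceff\norm{e}$ for all problems in $\Mn$, then
\[
\Crel\Ceff\geq c\,(Lh)^{-1/2},\qquad c=c(d)>0 .
\]
For $(d,p)=(2,0)$, the estimator $\eta$ attains the order $h^{-1/2}$.
\end{theorem}

Thus the two-sided estimates of~\cite{EVZ} cannot be extended to the DG method in
any dimension $d\geq2$, even if only global efficiency is required.

Section~\ref{sec:setting} collects notation and elementary facts, and
Section~\ref{sec:avg} contains the averaging inequality. The four theorems are proved
in Sections~\ref{sec:plane}--\ref{sec:L2}. Appendix~\ref{sec:app} carries the guaranteed
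bound over to variable velocities.

\section{Setting}\label{sec:setting}

We write $(\cdot,\cdot)_G$ and $\norm{\cdot}_G$ for the $L^2$ product and norm on a set
$G$, and omit $G$ when it is the whole domain of the function. Derivatives of piecewise
smooth functions are taken elementwise. The constants hidden in $\lesssim$ depend only
on $d$, $p$, and the shape-regularity, and in Section~\ref{sec:channel} also on $\omega$
and $M$.

The projection $(t,y)\mapsto y$ maps the measure $\abs{n_t}\,\mathrm ds$ on a face to the
Lebesgue measure. Face terms can therefore be computed line by line, and this gives
the identity for $2a(v,v)$ in~\eqref{eq:norms}. If $f=0$, taking $z=u_h$
in~\eqref{eq:dg} yields
\begin{equation}\label{eq:loss}
\eta^2=\abs{g}_{\Gamma_-}^2-\abs{u_h}_{\Gamma_+}^2 .
\end{equation}
The scheme says that the element residual
\[
\rho_K(z)\coloneqq(\partial_tu_h-f,z)_K+\langle J,z^+\rangle_{\partial_-K}
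\]
vanishes on $\PP_p(K)$. Choose $z=\partial_tu_h-P$ and use the discrete trace inequality.
This gives
\begin{equation}\label{eq:stream}
h_K^{1/2}\norm{\partial_tu_h-P}_K\lesssim\eta_K+h_K^{1/2}\norm{f-P}_K\qquad\forall\,P\in\PP_p(K).
\end{equation}
In particular, if $f=0$ and $\eta=0$, then $u_h$ is constant along the flow and equals
$u$. Together with~\eqref{eq:loss}, this shows that~\eqref{eq:dg} is uniquely solvable.

\section{An inequality for repeated averaging over intervals}\label{sec:avg}

Let $I_1,\dots,I_n$ be bounded intervals of the form $[a,b)$, and let $w_0\in L^2(\R)$.
Define $w_k$ to be the mean value of $w_{k-1}$ on $I_k$, and to be $w_{k-1}$ elsewhere.

\begin{lemma}\label{lem:avg}
With $D\coloneqq\norm{w_0}^2-\norm{w_n}^2$, we have $\norm{w_0-w_n}\leq3\sqrt D$.
\end{lemma}

Both sides are continuous in $w_0$. So we may assume that $w_0$, and hence every
$w_k$, is a right-continuous step function with compact support. We may also assume
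that $w_n\neq0$. Put $W_k(y)\coloneqq\int_{-\infty}^yw_k$.

We parametrize the jumps of $w_n$ by their total variation. Let $y_1<\dots<y_N$ be
its jump points, and let $c_0=0,c_1,\dots,c_N=0$ be its successive values. Set
$\sigma_j\coloneqq\sum_{i=1}^j\abs{c_i-c_{i-1}}$ and $S\coloneqq\sigma_N$. Let $\Phi$ be the
piecewise affine function with $\Phi(\sigma_j)=c_j$, extended by zero outside $[0,S]$.
Its slope $\nu\coloneqq\Phi'$ equals $\pm1$ on $(0,S)$. Set $Y_n\coloneqq y_j$ on
$(\sigma_{j-1},\sigma_j)$, so that $w_n$ crosses the level $\Phi(\sigma)$ at the point
$Y_n(\sigma)$.

The next lemma traces these crossings back to $w_0$ without changing their order.
Following extrema backwards is the idea behind the lap number theorem for parabolic
equations~\cite{Matano}.

\begin{lemma}\label{lem:track}
There is a nondecreasing step function $Y_0$ on $(0,S)$ such that, almost everywhere,
\begin{equation}\label{eq:mu}
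\mu\coloneqq\nu\big\{W_n(Y_n)-\Phi Y_n\big\}-\nu\big\{W_0(Y_0)-\Phi Y_0\big\}\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $0=\tau_0<\dots<\tau_q=S$ be the endpoints of the maximal subintervals of $[0,S]$
on which $\Phi$ is monotone. Call $i$ \emph{high} if $\tau_i$ is a local maximum of
$\Phi|_{[0,S]}$, and \emph{low} otherwise. High and low indices alternate. Call points
$x_0<\dots<x_q$ \emph{admissible} for $w_k$ if $w_k(x_i)\geq\Phi(\tau_i)$ for high $i$
and $w_k(x_i)\leq\Phi(\tau_i)$ for low $i$. Given such points and
$\sigma\in(\tau_{i-1},\tau_i)$, put
\[
G_k(y)\coloneqq\nu(\sigma)\{W_k(y)-\Phi(\sigma)y\},\qquad
m_k(\sigma)\coloneqq\min_{[x_{i-1},x_i]}G_k .
\]
By admissibility, the right derivative of $G_k$ is negative at $x_{i-1}$ and positive
at $x_i$.

For $k=n$, take $x_i$ inside the constancy interval of $w_n$ that corresponds to
$\tau_i$. Then $w_n$ is monotone on $[x_{i-1},x_i]$, and $m_n(\sigma)$ is attained at
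$Y_n(\sigma)$.

Suppose that admissible points for $w_k$ are given, and write $I_k=[a,b)$. The function
$w_k$ is constant on $I_k$ and takes different values at consecutive points. Hence
$I_k$ contains at most one of the points. If $x_j\in I_k$ and $j$ is high, move $x_j$ to
a point of $I_k$ where $w_{k-1}\geq w_k$. If $j$ is low, move it to a point of $I_k$ where
$w_{k-1}\leq w_k$. Keep the other points. The new points $x_j'$ are admissible for
$w_{k-1}$.

We claim that $m_{k-1}(\sigma)\leq m_k(\sigma)$. Since $W_{k-1}=W_k$ outside $(a,b)$, it
suffices to find a minimizer of $G_k$ over $[x_{i-1},x_i]$ that lies in
$[x_{i-1}',x_i']\setminus(a,b)$. Note that $G_k$ is affine on $[a,b]$. If $x_i\in I_k$, its
slope there is positive, so all minimizers lie in $[x_{i-1},a]$. If $x_{i-1}\in I_k$, the
slope is negative, so all minimizers lie in $[b,x_i]$. Otherwise the two endpoints are
unchanged, and $(a,b)$ is contained in $[x_{i-1},x_i]$ or disjoint from it. Some minimizer
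then lies outside $(a,b)$. This proves the claim.

Hence $m_0\leq m_n$. Let $Y_0(\sigma)$ be the smallest point at which $m_0(\sigma)$ is
attained. Then~\eqref{eq:mu} holds. The function $Y_0$ takes finitely many values
because $W_0$ is piecewise affine. On $(\tau_{i-1},\tau_i)$ we have
$G_0(y)=\nu W_0(y)-(\sigma+\text{const})\,y$, so $Y_0$ is nondecreasing there. It is
nondecreasing on $(0,S)$ because the intervals $[x_{i-1},x_i]$ are ordered.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
For $k\in\{0,n\}$, let $s_k(y)$ be the length of $\{\sigma\in(0,S):Y_k(\sigma)\leq y\}$.
Both functions $s_k$ are nondecreasing step functions, and $w_n=\Phi\circ s_n$. Put
\[
r\coloneqq w_0-\Phi\circ s_0,\qquad\Delta\coloneqq\abs{s_n-s_0}.
\]
As $\Phi$ is $1$-Lipschitz, $\abs{w_0-w_n}\leq\abs r+\Delta$. We will show that
$\norm r\leq\sqrt D$ and $\norm\Delta\leq2\sqrt D$.

\emph{Step 1: the derivative of $\nu\mu$.} By Fubini's theorem, every bounded
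measurable $z$ satisfies
\begin{equation}\label{eq:fubini}
\int_0^Sz\,(Y_0-Y_n)\,\mathrm d\sigma=\int_\R\int_{s_0(y)}^{s_n(y)}z\,\mathrm d\sigma\,\mathrm dy .
\end{equation}
In the same way,
$\int_{-\infty}^{Y_k(\sigma)}\Phi\circ s_k=\Phi(\sigma)Y_k(\sigma)-\int_0^\sigma\nu Y_k$.
Inserting this in~\eqref{eq:mu}, we find for almost every $\sigma$ that
\begin{equation}\label{eq:numu}
(\nu\mu)(\sigma)=\int_0^\sigma\nu\,(Y_0-Y_n)-\int_{\{s_0<\sigma\}}r\,\mathrm dy .
\end{equation}
Extend $\mu$, $Y_0$, and $Y_n$ by zero. Then~\eqref{eq:numu} remains true for $\sigma<0$.
It also remains true for $\sigma>S$, by~\eqref{eq:fubini} with $z=\nu$ and because
$\int w_0=\int w_n$. So $\nu\mu$ is piecewise affine on $\R$, with slope $\nu(Y_0-Y_n)$ and
with the jump $-\int_{\{s_0=\sigma\}}r$ at $\sigma$.

\emph{Step 2: the bound on $r$.} Integration by parts and~\eqref{eq:fubini} with
$z=\Phi\nu$ give
\[
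\int\mu=\int\Phi'\,\nu\mu=-\int\Phi\nu\,(Y_0-Y_n)+(r,\Phi\circ s_0)
=\tfrac12\norm{\Phi\circ s_0}^2-\tfrac12\norm{w_n}^2+(r,\Phi\circ s_0).
\]
This is the identity
\begin{equation}\label{eq:split}
2\int\mu+\norm r^2=D .
\end{equation}
Since $\mu\geq0$, it implies $\norm r\leq\sqrt D$.

\emph{Step 3: the derivative of $\mu$.} Away from finitely many points, $\mu$ has the
slope $Y_0-Y_n$. By Lemma~\ref{lem:track}, $\mu=\abs{\nu\mu}$. So the jumps of $\mu$ are no
larger in modulus than those of $\nu\mu$, including at the points where $\nu$ changes
sign. For every $1$-Lipschitz function $z$, integration by parts and~\eqref{eq:fubini}
now yield
\begin{equation}\label{eq:unfold}
\int_\R\int_{s_0(y)}^{s_n(y)}z\,\mathrm d\sigma\,\mathrm dy\leq\int\mu+\int_\R\abs{z\circ s_0}\,\abs r .
\end{equation}

\emph{Step 4: the bound on $\Delta$.} Let $B_y$ be the open interval between $s_0(y)$
and $s_n(y)$, and let $T_y(\sigma)\coloneqq\dist(\sigma,\R\setminus B_y)$. With empty maxima
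equal to zero, define
\[
z\coloneqq\max_{\{y:\,s_0(y)<s_n(y)\}}T_y-\max_{\{y:\,s_0(y)>s_n(y)\}}T_y .
\]
We have $Y_n<Y_0$ almost everywhere on the intervals $B_y$ of the first kind, and
$Y_0<Y_n$ on those of the second kind. Intervals of different kinds are therefore
disjoint, and $z$ is $1$-Lipschitz.

Fix $y$ with $s_0(y)\leq s_n(y)$, and put $z_0\coloneqq z(s_0(y))$. We check that
$0\leq z_0\leq\Delta(y)$. If $s_n(y')<s_0(y)<s_0(y')$ for some $y'$, then $y<y'$ and
$s_n(y)\leq s_n(y')<s_0(y)$, which is impossible. If $s_0(y')<s_0(y)<s_n(y')$, then $y'<y$
and $T_{y'}(s_0(y))\leq s_n(y')-s_0(y)\leq\Delta(y)$. This proves both bounds on $z_0$.

For $0<\tau<\Delta(y)$, the value $z(s_0(y)+\tau)$ is at least $\min\{\tau,\Delta(y)-\tau\}$
and at least $z_0-\tau$. Use the second bound for $\tau<z_0/2$ and the first elsewhere.
This gives
\[
\int_{s_0(y)}^{s_n(y)}z\,\mathrm d\sigma\geq\tfrac14\Delta(y)^2+\tfrac14z(s_0(y))^2 .
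\]
By symmetry, the same inequality holds when $s_0(y)>s_n(y)$. Insert it
in~\eqref{eq:unfold} and use $\abs{z\circ s_0}\abs r\leq\frac14(z\circ s_0)^2+r^2$. In view
of~\eqref{eq:split}, we obtain $\frac14\norm\Delta^2\leq\int\mu+\norm r^2\leq D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

\subsection{Proof of the guaranteed bound~\eqref{eq:guaranteed}}\label{sec:sweep}

We prove the bound for any partition of a convex polygon into convex polygons. The
scheme with $p=0$ and the identities~\eqref{eq:norms} and~\eqref{eq:loss} are unchanged
in this generality. Finitely many convex polygons with disjoint interiors can be
numbered $K_1,\dots,K_n$ so that every line $y=\text{const}$ traverses their interiors
in increasing order~\cite{GY}; see also~\cite{LR}.

Regard functions on $\Gamma_\pm$ as functions of $y$, extended by zero, and let $I_k$ be
the projection of $K_k$ on the $y$-axis. Let $w_k(y)$ be the value of $u_h$ on the last
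of the cells $K_1,\dots,K_k$ that the line through $y$ meets. If it meets none of them,
let $w_k(y)\coloneqq g(y)$. The upstream value on $\partial_-K_k$ is then $w_{k-1}$. So the
equation $\rho_{K_k}(1)=0$ says that $u_h|_{K_k}$ is the mean of $w_{k-1}$ over $I_k$. We
are in the situation of Lemma~\ref{lem:avg}, with $w_0-w_n=e|_{\Gamma_+}$.
By~\eqref{eq:loss}, $D=\eta^2$. Hence $\abs e_{\Gamma_+}\leq3\eta$, and
$\norm e_E^2=\abs e_{\Gamma_+}^2+\eta^2$ gives~\eqref{eq:guaranteed}.

\subsection{Proof of the bound on cross-sections~\eqref{eq:sections}}

Fix a value $t_0$ that is not the abscissa of a vertex. Intersect $\Om$ and all
triangles with $\{t<t_0\}$. Let $\tilde a$ and $\tilde u_h$ be the bilinear form and the
discrete solution on this convex partition, and put $\delta\coloneqq u_h-\tilde u_h$. Then
\[
\tilde a(\delta,\delta)=\sum_KR_K\,\delta|_K,\qquad
R_K\coloneqq\langle J,1\rangle_{\partial_-K\cap\{t<t_0\}}=-\langle J,1\rangle_{\partial_-K\cap\{t>t_0\}},
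\]
where the last equality is $\rho_K(1)=0$. Thus $R_K=0$ unless the line $t=t_0$ cuts $K$.

Suppose that it cuts $K$ along a chord of length $\lambda_K$. One of the two pieces is a
triangle whose angle opposite to the chord is an angle of $K$. By the law of sines,
the diameter of that piece is at most $\lambda_K/\sin\theta$. The corresponding formula
for $R_K$ gives $\abs{R_K}\leq(\lambda_K/\sin\theta)^{1/2}\eta_K$.

Put $\alpha\coloneqq\norm{\delta(t_0)}$ and $\beta\coloneqq\eta(\sin\theta)^{-1/2}$. Let $\gamma^2$ be
the sum of the jump terms of $\delta$ in~\eqref{eq:norms}, taken on the cut partition.
The Cauchy--Schwarz inequality shows that
\[
\alpha^2+\gamma^2=2\tilde a(\delta,\delta)\leq2\alpha\beta .
\]
So $\alpha\leq2\beta$ and $\gamma\leq\beta$. The jump estimator of $\tilde u_h$ is at most
$\eta+\gamma$, and the section $t=t_0$ is part of the outflow boundary of the cut domain.
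By Section~\ref{sec:sweep}, $\norm{e(t_0)}\leq3(\eta+\gamma)+\alpha\leq8\beta$. \qed

\section{Proof of Theorem~\ref{thm:channel}}\label{sec:channel}

Only the upper bound needs a proof. Put $m\coloneqq p+1$, fix $\ell\in\{m,m+1\}$ and
$\varphi\in H^\ell(\Om)$, and set
\[
\Theta\coloneqq\eta+\norm{f-\partial_t\varphi}+\norm{h^{(p+\ell)/2}\nabla^\ell\varphi}.
\]
Since $\abs e_{\Gamma_+}=\lim_{t\to1}\norm{e(t)}$, it suffices to show that
$\norm{e(t)}\lesssim\Theta$ for almost every $t$.

Let $G$ be an element $K$, or the union of $K$ and an element sharing a face with it.
Note that $h\lesssim1$ and $\ell-\frac12\geq\frac{p+\ell}2$. The Bramble--Hilbert lemma,
applied to $\partial_t\varphi$, therefore gives a polynomial $P\in\PP_p(G)$ with
\begin{equation}\label{eq:BH}
h_K^{1/2}\norm{f-P}_G\lesssim\norm{f-\partial_t\varphi}_G+\norm{h^{(p+\ell)/2}\nabla^\ell\varphi}_G .
\end{equation}
Combined with~\eqref{eq:stream}, this yields
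\begin{equation}\label{eq:res}
\norm{h^{1/2}(\partial_tu_h-f)}\lesssim\Theta .
\end{equation}

\subsection{Construction of a smooth approximation $v$}

\begin{lemma}\label{lem:smooth}
There is $v\in C^\infty(\overline\Om)$ with
$\norm{h^{-1/2}(u_h-v)}+\norm{h^{m-1/2}\nabla^mv}\lesssim\Theta$.
\end{lemma}

\begin{proof}
Let $u_K$ be the polynomial that equals $u_h$ on $K$. Suppose that $K$ and $K'$ share a
face $F$ with $\abs{n_t}\geq M^{-1}$, and put $\delta\coloneqq u_K-u_{K'}$. Integrate
$\partial_t\delta$ along the flow, starting from the hyperplane of $F$. The segments that
end in $K$ lie in a ball of radius $\lesssim h_K$. So equivalence of norms on polynomials
gives
\[
h_K^{-1/2}\norm\delta_K\lesssim\abs\delta_F+h_K^{1/2}\norm{\partial_t\delta}_K .
\]
Take $P$ from~\eqref{eq:BH} with $G=K\cup K'$, and write
$\partial_t\delta=(\partial_tu_K-P)-(\partial_tu_{K'}-P)$. Applying~\eqref{eq:stream} on $K$ and
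on $K'$, we find
\[
h_K^{-1/2}\norm{u_K-u_{K'}}_K\lesssim\eta_K+\eta_{K'}+h_K^{1/2}\norm{f-P}_{K\cup K'} .
\]
Two elements that touch are joined through faces within a vertex patch. By (A2), they
are then joined by a chain of bounded length that crosses only faces such as $F$. The
elements of the chain have comparable sizes, and each face occurs in boundedly many
chains. Consequently,
\begin{equation}\label{eq:neigh}
\sum_{K,K'\text{ touching}}h_K^{-1}\norm{u_K-u_{K'}}_K^2\lesssim\Theta^2 .
\end{equation}

By shape-regularity and convexity, the points of $\Om$ within a distance $c\,h_K$ of $K$
lie in elements that touch $K$. Normalizing smooth cut-off functions, we obtain a
partition of unity $\{\chi_K\}$ on $\overline\Om$, with $\chi_K$ supported in these elements
and $\abs{\nabla^j\chi_K}\lesssim h_K^{-j}$ for $j\leq m$. Set $v\coloneqq\sum_K\chi_Ku_K$. On $K$
we have $v-u_K=\sum_{K'}\chi_{K'}(u_{K'}-u_K)$ and $\nabla^mu_K=0$. The assertion follows
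from inverse inequalities and~\eqref{eq:neigh}.
\end{proof}

\subsection{Stability in both directions}

Call $t\in(0,1)$ \emph{regular} if it is not the abscissa of a vertex.

\begin{lemma}\label{lem:twoway}
Let $w\in H^m(\Om)$ satisfy $\partial_tw=\partial_t\varphi$. Put $\xi\coloneqq u_h-w$,
$X\coloneqq\sup_{t\text{ regular}}\norm{\xi(t)}$, and $N\coloneqq\norm{h^{m-1/2}\nabla^mw}$. For
every regular $t_*$,
\begin{equation}\label{eq:twoway}
X+\norm{g-w(0)}\lesssim\norm{\xi(t_*)}+\Theta+(\Theta N)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a regular $t_0$, and let $\chi$ be the indicator function of $\{t<t_0\}$. Integrate
$\partial_t(\xi^2)$ along the flow, starting from the value $g-w(0)$. At each face, use
$(\xi^+)^2-(\xi^-)^2=2J\xi^+-J^2$. This gives
\begin{equation}\label{eq:identity}
\norm{\xi(t_0)}^2-\norm{g-w(0)}^2
=2(f-\partial_t\varphi,\chi\xi)+2\sum_K\rho_K(\chi\xi)-\sum_K\abs{\chi J}_{\partial_-K}^2 .
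\end{equation}
The first term on the right is at most $2\Theta X$ in modulus, and the last is at most
$\Theta^2$.

For the middle term, put $\theta_K\coloneqq\eta_K+h_K^{1/2}\norm{\partial_tu_h-f}_K$ and
$N_K\coloneqq h_K^{m-1/2}\norm{\nabla^mw}_K$. By~\eqref{eq:res}, $\sum_K\theta_K^2\lesssim\Theta^2$.
Let $\Pi$ be the $L^2(K)$-projection onto $\PP_p(K)$, so that
\[
h_K^{-1/2}\norm{w-\Pi w}_K+\abs{w-\Pi w}_{\partial_-K}\lesssim N_K .
\]
If $K\subset\{t<t_0\}$, then $\abs{\rho_K(\chi\xi)}=\abs{\rho_K(\Pi w-w)}\lesssim\theta_KN_K$. If
$K$ is cut by $t=t_0$, the discrete trace inequality for $u_h-\Pi w$ gives
$\abs{\rho_K(\chi\xi)}\lesssim\theta_K(N_K+h_K^{-1/2}\norm\xi_K)$.

By (A1), every point $(t,y)$ of a cut element satisfies $\abs{t-t_0}\leq Mh(y)$. The
segment from $(t,y)$ to $(t_0,y)$ meets only elements of size comparable to $h(y)$, and
hence boundedly many of them. So, for almost every $y$,
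\[
\xi(t,y)^2\lesssim\xi(t_0,y)^2+\sum J^2+h(y)\int_0^1\abs{\partial_t\xi(t',y)}^2\,\mathrm dt',
\]
where the sum runs over the faces that the line through $y$ crosses. Integrating this
and using~\eqref{eq:res}, we get $\sum_{K\text{ cut}}h_K^{-1}\norm\xi_K^2\lesssim X^2+\Theta^2$.

The right-hand side of~\eqref{eq:identity} is therefore $\lesssim\Theta(\Theta+N+X)$ in
modulus. Apply this first at $t_*$ and then at an arbitrary regular $t_0$. We obtain
\[
X^2+\norm{g-w(0)}^2\lesssim\norm{\xi(t_*)}^2+\Theta(\Theta+N+X).
\]
Since $X$ is finite, Young's inequality gives~\eqref{eq:twoway}.
\end{proof}

\subsection{Construction of $w$ and proof of~\eqref{eq:channel}}

By Lemma~\ref{lem:smooth} and Fubini's theorem, there is a regular $t_*$ such that
$\varphi(t_*)\in H^\ell(\omega)$ and
\begin{equation}\label{eq:anchor}
\norm{(u_h-v)(t_*)}+\norm{h^{m-1/2}\nabla_y^mv(t_*)}+\norm{h^{(p+\ell)/2}\nabla_y^\ell\varphi(t_*)}\lesssim\Theta .
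\end{equation}
Define
\[
v_*(t,y)\coloneqq v(t_*,y),\qquad\psi(t,y)\coloneqq\varphi(t,y)-\varphi(t_*,y),\qquad w\coloneqq v_*+\psi .
\]
Then $\partial_tw=\partial_t\varphi$ and $w(t_*)=v(t_*)$. By~\eqref{eq:pde},
$\norm{(u-w)(t)}\leq\norm{g-w(0)}+\norm{f-\partial_t\varphi}$. Lemma~\ref{lem:twoway} thus gives
\begin{equation}\label{eq:almost}
X+\esssup_t\norm{e(t)}\lesssim\Theta+(\Theta N)^{1/2},
\end{equation}
and it remains to prove $N\lesssim\Theta$. For $\ell=m$, this follows
from~\eqref{eq:anchor}, because $h$ does not depend on $t$.

Now let $\ell=m+1$, and let $h$ be constant. For any splitting $\psi=\psi_1+\psi_2$ with
$\psi_1\in H^m(\Om)$, and for $0<H\lesssim1$, we have
\begin{equation}\label{eq:interp}
\norm{\nabla^m\psi}\lesssim\norm{\nabla^m\psi_1}+H^{-m}\norm{\psi_2}+H\norm{\nabla^{m+1}\psi}.
\end{equation}
To see this, cover $\Om$ by boundedly overlapping balls $B$ of radius $H$ with centres
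in $\Om$. On $B\cap\Om$, take Bramble--Hilbert approximations $P\in\PP_m$ of $\psi$ and
$P_1\in\PP_{m-1}$ of $\psi_1$, and use
$\norm{\nabla^mP}_{B\cap\Om}\lesssim H^{-m}\norm{P-P_1}_{B\cap\Om}$.

Choose $\psi_1=v-v_*$, $\psi_2=w-v$, and $H=h^{1/2}$. Lemma~\ref{lem:smooth}
and~\eqref{eq:anchor} give
\[
h^{m-1/2}\norm{\nabla^m\psi_1}\lesssim\Theta,\qquad\norm{\psi_2}\lesssim X+\Theta,\qquad
h^m\norm{\nabla^{m+1}\psi}\lesssim\Theta .
\]
Moreover, $h^{m-1/2}H^{-m}=h^{p/2}\lesssim1$. So~\eqref{eq:interp} and~\eqref{eq:almost} yield
$N\lesssim\Theta+X\lesssim\Theta+(\Theta N)^{1/2}$, and hence $N\lesssim\Theta$. Taking the infimum
over $\varphi$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:energy}}\label{sec:energy}

Let $\Sc$ be the Kuhn triangulation of the cross-section $(0,1)^{d-1}$. For a
displacement $q$ of its interior vertices, let $\Sc(q)$ be the displaced triangulation,
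and put $V(q)\coloneqq\PP_p(\Sc(q))$. A problem in $\Mn$ is given by displacements
$q_0,\dots,q_n$ at $t=0,h,\dots,1$ and by a datum $g\in V(q_0)$. Set $w_0\coloneqq g$, and let
$w_k\in V(q_k)$ be the upstream trace of $u_h$ at $t=kh$.

In layer $k$, the function $u_h$ is the DG solution with inflow datum $w_{k-1}$. It is
therefore determined by $q_{k-1}$, $q_k$, and $w_{k-1}$. By~\eqref{eq:loss}, the layer
contributes
\[
D_k\coloneqq\norm{w_{k-1}}^2-\norm{w_k}^2
\]
to $\eta^2$. We call the layer \emph{aligned} if $q_{k-1}=q_k$. The scheme is then exact
in it, so that $w_k=w_{k-1}$ and $D_k=0$. For an $L$-local estimator, let $\zeta_k^2$ be the
sum of the squared indicators in layer $k$. It depends only on the pairs $(q_j,w_j)$
with $k-L\leq j<k+L$.

\subsection{Reduction to the jump estimator}

We first show that $\eta$ is, up to a factor, the largest efficient local estimator.

\begin{lemma}\label{lem:max}
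If $\zeta$ is $L$-local and $\zeta\leq\Ceff\tn e$ on $\Mn$, then
$\zeta\lesssim\Ceff L^{1/2}\eta$ on $\Mn$.
\end{lemma}

\begin{proof}
Fix a problem and a block of layers $i<k\leq i+L$. Put $a\coloneqq\max\{i-L,0\}$ and
$b\coloneqq\min\{i+2L,n\}$. Define a second problem with the datum $g'\coloneqq w_a$ and the
displacements $q_j'\coloneqq q_a$ for $j\leq a$, $q_j'\coloneqq q_j$ for $a\leq j\leq b$, and
$q_j'\coloneqq q_b$ for $j\geq b$. Then $w_j'=w_j$ for $a\leq j\leq b$, so the two problems
have the same indicators in the block.

The error $e'$ of the second problem vanishes for $t<ah$ and is independent of $t$ for
$t>bh$. In between, a line parallel to the flow crosses $\lesssim L$ elements. Add up the
jumps and the integrals of $\partial_tu_h$ along the line, and use~\eqref{eq:stream} with
$P=0$. The Cauchy--Schwarz inequality gives $\tn{e'}^2\lesssim L\sum_{a<j\leq b}D_j$.
Efficiency for the second problem then yields
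\[
\sum_{i<k\leq i+L}\zeta_k^2\lesssim\Ceff^2L\sum_{a<j\leq b}D_j .
\]
Sum over $i=0,L,2L,\dots$, and note that each $j$ occurs at most three times.
\end{proof}

Suppose that all layers $k>n/2$ are aligned. Then
$\min\{\norm e,\abs e_{\Gamma_+}\}^2\geq\frac12\norm{w_0-w_n}^2$. If in addition
\begin{equation}\label{eq:goal}
\norm{w_0}^2-\norm{w_n}^2<\varepsilon\norm{w_0-w_n}^2,
\end{equation}
then~\eqref{eq:releff} and Lemma~\ref{lem:max} imply $\Crel\Ceff\gtrsim(L\varepsilon)^{-1/2}$. It
thus suffices to construct such problems for every $\varepsilon>0$ and all large $n$, with
$\varepsilon\lesssim n^{-1/2}$ when $d=2$.

\subsection{Construction for $d=2$ and $p\geq1$}

We let a mesh line drag a kink of the solution sideways. Rapid oscillations of the
line keep the solution almost continuous, and so very little energy is lost. That
repeated mesh changes can drive a Galerkin solution to a wrong limit was observed by
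Dupont~\cite{Dupont}.

Only one vertex of $\Sc$ moves, and $g$ vanishes outside its two intervals. Both sides
of~\eqref{eq:goal} scale in the same way, so we rescale $y$. The vertex is then at
$s\in[0,\kappa]$ and its neighbours are at $\pm1$. Consider a layer in which the vertex
moves from $s$ to $s'=s+\tau$.

We claim that $w_k$ is the $L^2$-projection of $w_{k-1}$ onto $V(q_k)$. The layer consists
of two trapezoids, each split into two triangles. The shrinking trapezoid transmits its
inflow polynomial unchanged. In the growing trapezoid, so does the triangle that has an
edge parallel to the flow. The remaining triangle has a single outflow edge, which spans
the new interval. Testing it with polynomials in $y$ shows that its outflow trace is the
projection of its inflow trace. This proves the claim.

Let $P$ be the right polynomial of $w_{k-1}$ minus the left one, and let
$c\coloneqq P(s)$ be the jump at the vertex. We take $g\coloneqq\max\{y,0\}$ on $(-1,1)$, so
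that initially $c=0$. Since $\norm{w_k}\leq\norm g$, all polynomial coefficients remain
$O(1)$. Let $\mathcal K$ be the reproducing kernel of $\PP_p$ on the interval that has
grown, and let $I$ be the interval between $s$ and $s'$. The projection replaces $P$ by
\[
P_{\rm new}=P-\int_I\mathcal K(\cdot,y)P(y)\,\mathrm dy=P+O(\tau).
\]
Put $\lambda\coloneqq\mathcal K(s',s')$. It equals $(p+1)^2$ divided by the length of the
interval, so that $\frac12\leq\lambda\leq2(p+1)^2$. We obtain
\begin{equation}\label{eq:step}
c_{\rm new}=(1-\lambda\abs\tau)\,c+\tau P'(s)+O(\tau^2),\qquad
D_k\leq\norm P_I^2\lesssim\abs\tau(c^2+\tau^2).
\end{equation}

Let $N\coloneqq\lfloor n/4\rfloor$ and $\alpha^2\coloneqq\kappa/(2N)$. Repeat $N$ times the two steps
$\tau=\alpha+\alpha^2$ and $\tau=-\alpha$, and align all later layers. For large $n$, the vertex
stays in $[0,\kappa]$, and it ends at $\kappa/2$. Over two steps, the terms $\tau P'(s)$
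in~\eqref{eq:step} cancel up to $O(\alpha^2)$. So a double step changes $\abs c$ to at most
$(1-\alpha/2)\abs c+C\alpha^2$. By induction, $c=O(\alpha)$ at all steps. Therefore
\[
\norm{w_0}^2-\norm{w_n}^2=\sum_kD_k\lesssim N\alpha^3\lesssim n^{-1/2}.
\]
On the other hand, $w_n$ is a single polynomial on $(-1,\kappa/2)$, while $g$ is not.
Hence $\norm{w_0-w_n}\gtrsim1$, and~\eqref{eq:goal} holds with $\varepsilon\lesssim n^{-1/2}$.

\subsection{Construction for $d\geq3$ and $p\geq0$}

Now the cross-section has dimension at least two, and thin corridors can connect
distant sets. We use them to imitate the almost reversible heating of a body by a
sequence of reservoirs. Heat exchange was used by Komisarski~\cite{Komisarski} to
construct divergent products of conditional expectations.

\emph{Step 1: a model with measurable sets.} Let $\omega_0\coloneqq(0,1)^{d-1}$. For
$G\subset\omega_0$ of positive measure, let $Q_G$ be the orthogonal projection in
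$L^2(\omega_0)$ that replaces a function on $G$ by its best approximation in $\PP_p(G)$ and
leaves it unchanged elsewhere. By Lyapunov's theorem~\cite{Lyapunov}, the range of a
nonatomic finite-dimensional vector measure is convex. Applying it repeatedly, we
partition $\omega_0$ into sets $A_0,\dots,A_N$ that all have the same moments up to degree
$p$. Put $G_j\coloneqq A_0\cup A_j$. On functions that are constant on each $A_i$, the
operator $Q_{G_j}$ averages the two values on $A_0$ and $A_j$.

Let $g\coloneqq j$ on $A_j$, and let $Q\coloneqq Q_{G_N}\cdots Q_{G_1}$. After $j$ projections, the
value on $A_0$ is $b_j=(b_{j-1}+j)/2$, with $b_0=0$. By induction, $j-1\leq b_j\leq j$. The
$j$th projection lowers the squared norm by $\frac12\abs{A_0}(j-b_{j-1})^2\leq2\abs{A_0}$,
whereas $\norm{g-Qg}^2\geq(N-1)^2\abs{A_0}$. For large $N$, we thus have
\begin{equation}\label{eq:model}
\norm g^2-\norm{Qg}^2<\varepsilon\norm{g-Qg}^2 .
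\end{equation}

\emph{Step 2: approximation by unions of vertex patches.} The operator $Q_G$ depends
strongly continuously on $G$ with respect to convergence in measure. So~\eqref{eq:model}
survives small changes of $g$ and of the sets $G_j$. Since $d-1\geq2$, each $G_j$ can be
approximated in measure by a connected open set $U_j\Subset\omega_0$, made of finitely many
cubes joined by thin tubes.

Take the Kuhn triangulation of $\omega_0$ with a small grid size $1/n_0$. Let $Z_j$ be the
set of vertices of the simplices that meet $U_j$. These are interior vertices, and they
are connected by mesh edges. For large $n_0$, inequality~\eqref{eq:model} still holds when
$g$ is replaced by its piecewise constant projection and $G_j$ by the union of the
patches of the vertices in $Z_j$. Patches of adjacent vertices overlap. So a function
that is a single polynomial on each of these patches is a single polynomial on $G_j$.

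\emph{Step 3: realization by mesh layers.} For $n\geq n_0$, rescale $\omega_0$ to a block of
$n_0^{d-1}$ grid cubes of $\Sc$, and set $g=0$ outside it. For a vertex $a$ inside the
block, let $q^a$ move only $a$, by $\kappa h$, in a direction that is not parallel to any
face of $\Sc$ containing $a$. The two layers with displacements $0,q^a,0$ define a linear
contraction $S_a$ of $V(0)$. Up to scaling, its action on the block is independent of
$n$.

If $w$ is a single polynomial on the patch of $a$, the scheme is exact and $S_aw=w$.
Conversely, suppose that $\norm{S_aw}=\norm w$. Then all jumps vanish in the two layers.
By Section~\ref{sec:setting} the scheme is exact there, and so $w\in V(0)\cap V(q^a)$. By
the choice of $q^a$, every face of $\Sc$ containing $a$ passes through the interior of a
simplex of $\Sc(q^a)$. The polynomials on its two sides therefore agree, and $w$ is a
single polynomial on the patch.

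Let $S_j$ be the product of the $S_a$, $a\in Z_j$, in any order. By the above, $S_j$ fixes
the space $Q_{G_j}V(0)$ pointwise and strictly decreases the norm of every other element
of $V(0)$. A contraction has the same fixed points as its adjoint, so the orthogonal
complement of this space is invariant. As the dimension is finite, the norm of $S_j$ on
the complement is less than one. Hence $S_j^k\to Q_{G_j}$ on $V(0)$.

It follows that~\eqref{eq:model} holds with $S_N^k\cdots S_1^k$ in place of $Q$, for some $k$
independent of $n$. This product uses a fixed number $n_1$ of layers. For
$n\geq\max\{n_0,2n_1\}$, we align all remaining layers and obtain~\eqref{eq:goal}. \qed

\section{Proof of Theorem~\ref{thm:L2}}\label{sec:L2}

\subsection{Proof of the lower bound}

We keep the notation of Section~\ref{sec:energy}. Fix an interior vertex $a$ of $\Sc$, and
let $g\in V(0)$ be the indicator function of $\{y_1>a_1\}$. Let $q^\delta$ move $a$ by $\delta$
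in the direction $y_1$. Let $g^\delta\in V(q^\delta)$ have the same elementwise values as $g$.
The two functions differ on a sliver, and $\norm{g-g^\delta}^2=\delta h^{d-2}$.

Start with $q_0=0$, and switch between $0$ and $q^\delta$ in each layer $k_i\coloneqq2Li$ with
$i\geq1$ and $k_i\leq n/2$. All other layers are aligned. We let $\delta\to0$ with $n$ fixed,
and the constants in $O(\delta)$ may depend on $n$. Pulled back to the undisplaced mesh, the
linear system~\eqref{eq:dg} is Lipschitz continuous in $\delta$. At $\delta=0$ it is invertible
and has the solution $g$. So, on every element, $u_h$ is within $O(\delta)$ of the value $0$
or $1$ that it has for $\delta=0$. These values differ from $u=g$ only on a set of measure at
most $C(d)\,\delta h^{d-2}$. Hence
\begin{equation}\label{eq:small}
\norm e\leq C(d)\,(\delta h^{d-2})^{1/2}+O(\delta).
\end{equation}

For odd $i$, consider a second problem with the datum $w_{k_i-1}$ and with a single switch,
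from $0$ to $q^\delta$ in layer $k_i$. For $\abs{k-k_i}<L$, its indicators $\zeta_k'$ equal
$\zeta_k$, by locality. For every other $k$, the information available to $\zeta_k'$ is that
of a problem in which all layers are aligned. Such a problem has zero error, so efficiency
forces $\zeta_k'=0$. For $t>\frac12$, the error of the second problem is
$w_{k_i-1}-w_{k_i}=g-g^\delta+O(\delta)$. For small $\delta$, reliability thus gives
\[
\tfrac14\,\delta h^{d-2}\leq\Crel^2\sum_{\abs{k-k_i}<L}\zeta_k^2 .
\]
There are at least $n/(16L)$ odd indices $i$, and their sets of layers are disjoint. Sum
over them, and use $\zeta\leq\Ceff\norm e$ and~\eqref{eq:small}. Dividing by $\delta h^{d-2}$ and
letting $\delta\to0$ gives $\Crel^2\Ceff^2\geq c(d)\,n/L$.

\subsection{Sharpness for $(d,p)=(2,0)$}

Theorem~\ref{thm:plane} gives $\norm e\lesssim\eta$ on $\Mn$. For the converse, let $F$ be an
interior edge. The segments of length $c\,h$ that are parallel to the flow and centred on
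the middle third of $F$ stay in the two adjacent triangles $K$ and $K'$. On each segment,
$e$ takes two constant values that differ by $J$. As $J$ is constant on $F$, we get
$h\abs J_F^2\lesssim\norm e_{K\cup K'}^2$. For an edge in $\Gamma_-$, the same argument applies
with half segments, on which $e=-J$. Thus $\eta\lesssim h^{-1/2}\norm e$. \qed

\appendix
\section{Application to divergence-free velocities in the plane}\label{sec:app}

The guaranteed bound also applies to transport by a divergence-free lowest-order
Raviart--Thomas field, such as a discrete Darcy velocity. Let
$b=(\partial_y\Psi,-\partial_t\Psi)$, where the stream function $\Psi$ is continuous, piecewise
affine on $\T$, and not constant on any triangle. Assume that almost every nonempty level
set of $\Psi$ is a single arc with both ends on $\partial\Om$. Assume also that the triangles
can be numbered so that upstream neighbours come first.

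Consider the upwind scheme with $p=0$ for $b\cdot\nabla u=0$, with $b\cdot n$ in place of $n_t$
in all definitions. The function $\Psi$ maps the measure $\abs{b\cdot n}\,\mathrm ds$ on
$\partial_-K$ to the Lebesgue measure on the interval $\Psi(K)$. It likewise maps this measure
on $\Gamma_\pm$ to the Lebesgue measure on $\Psi(\Om)$. The argument of
Section~\ref{sec:sweep} therefore applies with $\Psi$ in place of $y$ and with
$I_k=\Psi(K_k)$. It gives~\eqref{eq:guaranteed} with the same constants, whatever the
variations of $b$.

\end{document}
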